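\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[A quadratic rank bound for coprime automorphisms]{A quadratic rank bound for coprime automorphisms of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\langle X\rangle$ be a group of coprime automorphisms of a finite group $G$. Assume that every soluble subgroup generated by commutators $g^{-1}g^x$, with $g\in G$ and $x\in X$, can be generated by $r$ elements. We prove that the rank of $[G,A]$ is at most $Cr^2$ for an absolute constant $C$. This order of growth is best possible, even for $|A|=2$. Earlier theorems, proved under stronger hypotheses, bounded the rank by unspecified functions. The proof has two further consequences. If $G/Z(G)$ has rank $r$, then $G'$ has rank at most $100r^2$. If $G=[G,A]$, then in every nontrivial irreducible $GA$-module the codimension of the fixed space of $A$ is at least an absolute positive fraction of the dimension.
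\end{abstract}

\maketitle

\section{Introduction}

A finite group $A$ acts coprimely on a finite group $G$ if it acts by automorphisms and $(|G|,|A|)=1$. For $X\subseteq A$ put $I_G(X)=\{g^{-1}g^x \mid g\in G,\ x\in X\}$. When $X$ generates $A$, this set generates $[G,A]$. The rank $\rk(G)$ is the maximum of $d(H)$ over all subgroups $H\leq G$, where $d(H)$ is the minimal number of generators of $H$.

Since Thompson's work on fixed-point-free automorphisms \cite{Th}, coprime actions have mostly been studied through the centralizer $C_G(A)$. Acciarri, Guralnick and Shumyatsky showed that the commutators carry structural information too. By \cite[Theorem 1.1]{AGS}, if $\al$ is a coprime automorphism of order $e$ and each subset of $I_G(\al)$ generates an $r$-generator subgroup, then the rank of $[G,\al]$ is bounded in terms of $e$ and $r$. The case $e=2$ goes back to \cite{AS}. Together with Khukhro, the same authors then proved that if $A$ acts coprimely and each subset of $I_G(A)$ generates an $r$-generator subgroup, then the rank of $[G,A]$ is bounded in terms of $r$ alone \cite[Theorem 1.4]{AGKS1}. They extended this to $\pi$-groups of automorphisms of $\pi$-soluble groups in \cite{AGKS2}, and obtained analogues for Carter subgroups in \cite{AGKS3}.

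These theorems assert only that a bound exists. Already for $p$-groups, the proofs pass through the general estimate for the rank of a nilpotent group in terms of its class and number of generators, which is exponential in the class. In this paper we determine the order of magnitude of the best bound for coprime actions, and we weaken the hypothesis.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $A=\langle X\rangle$ act coprimely on a finite group $G$, and suppose that every soluble subgroup generated by a subset of $I_G(X)$ can be generated by $r$ elements. Then
$$\rk([G,A])\leq Cr^2.$$
\end{theorem}

The choices $X=\{\al\}$ and $X=A$ give quadratic bounds in \cite[Theorem 1.1]{AGS} and \cite[Theorem 1.4]{AGKS1}, respectively. Only the constant can be improved: for every $r$ there is an example with $|A|=2$ and $\rk([G,A])\geq r(r+1)/2$. Coprimeness is also essential, since without it the rank can be cubic in $r$, even when $G$ is soluble and $|A|=2$. In particular, no quadratic bound holds in the setting of \cite{AGKS2}. See Examples \ref{ex1} and \ref{ex2}.

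The proof yields two results that can be used elsewhere. The first is a rank version of Schur's theorem. Lubotzky and Mann \cite{LM} bounded the rank of $G'$ in terms of the rank $r$ of $G/Z(G)$; see also Kurdachenko and Shumyatsky \cite{KS}. Their method, based on powerful $p$-groups, gives bounds of order $r^2\log r$. We remove the logarithm.

\begin{theorem}\label{schur}
If $G$ is a finite group and $G/Z(G)$ has rank $r$, then $\rk(G')\leq 100r^2$. In particular, the Schur multiplier of a finite group of rank $r$ has rank at most $100r^2$.
\end{theorem}

This too has the right order of magnitude, because the multiplier of an elementary abelian group of rank $r$ has rank $r(r-1)/2$.

The second result concerns fixed spaces. For soluble $G$, in characteristic not dividing $|A|$, and with a constant depending on $A$, it follows from Theorem B of Hartley and Isaacs \cite{HI}, which is used in \cite{AGS} and \cite{AGKS1}.

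\begin{theorem}\label{fixed}
There is an absolute constant $c$ with the following property. Let $A$ act coprimely on a finite group $G=[G,A]$, and let $V$ be a nontrivial irreducible $GA$-module over any field. Then
$$\dim V\leq c\,\dim \big(V/C_V(A)\big).$$
\end{theorem}

All three theorems use the classification of finite simple groups, although Theorems \ref{main} and \ref{schur} do not need it for nilpotent groups.

The main new tool is a dimension estimate for graded Lie algebras (Proposition \ref{lie}), which takes the place of powerful $p$-groups. It gives Theorem \ref{schur}, and it bounds the rank of $[P,A]$ for an $A$-invariant Sylow subgroup $P$ of $[G,A]$. We then bound the rank of $P/[P,A]$ by means of Theorem \ref{fixed}.

\section{Preliminary results}

Groups are finite unless stated otherwise, and simple groups are nonabelian. All constants implied by the symbol $O(\,\cdot\,)$ are absolute. We freely use the inequality $\rk(G)\leq\rk(N)+\rk(G/N)$. The standard facts below can be found in \cite[Chapters 3 and 4]{Is}.

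\begin{lemma}\label{coprime}
Let $A$ act coprimely on $G$.
\begin{itemize}
\item[(i)] $[G,A,A]=[G,A]$. If $G$ is abelian, then $G=[G,A]\times C_G(A)$.
\item[(ii)] $C_{G/N}(A)=C_G(A)N/N$ for each $A$-invariant normal subgroup $N$.
\item[(iii)] Each $A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup. For any such Sylow subgroup $P$, the group $C_P(A)$ is a Sylow $p$-subgroup of $C_G(A)$.
\item[(iv)] If $GA$ acts on a set on which $G$ is transitive, then $C_G(A)$ is transitive on the fixed points of $A$.
\end{itemize}
\end{lemma}

The next result is due to Guralnick \cite{Gu} and Lucchini \cite{Lu}.

\begin{lemma}\label{sylow}
If all Sylow subgroups of $G$ have rank at most $s$, then $\rk(G)\leq s+1$.
\end{lemma}

Whenever $A$ acts on $G$, we write $\Gamma$ for the semidirect product $GA$.

\begin{lemma}\label{closure}
Let $A$ act coprimely on $G=[G,A]$.
\begin{itemize}
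\item[(i)] The conjugates of $A$ generate $\Gamma$. Hence an action of $\Gamma$ in which $A$ acts trivially is trivial.
\item[(ii)] If $p\nmid|A|$ and $\Gamma$ acts on a $p$-group $M$, then $[M,\Gamma,\Gamma]=[M,\Gamma]$.
\item[(iii)] If $\Gamma$ is transitive on a set $\Omega$ with $|\Omega|>1$, then $A$ fixes at most half of the points.
\end{itemize}
\end{lemma}

\begin{proof}
The normal closure of $A$ is $[G,A]A$, which gives (i). Consequently $[M,\Gamma]$ is generated by the subgroups $[M,A^g]=[M,A^g,A^g]$, which gives (ii).

Part (iii) rests on a known divisibility property of coprime actions. We may assume that $A$ fixes a point. Then $G$ is transitive, and the stabilizer $H$ of that point in $G$ is $A$-invariant. By Lemma \ref{coprime}(iv), the number of fixed points of $A$ is $k=|C_G(A):C_H(A)|$. For a prime $q$ choose $A$-invariant Sylow $q$-subgroups $H_q\leq G_q$ of $H$ and $G$. The $q$-part of $k$ is $|C_{G_q}(A):C_{H_q}(A)|\leq|G_q:H_q|$. Thus $k$ divides $|G:H|=|\Omega|$, and $k\neq|\Omega|$ by (i).
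\end{proof}

We need some consequences of the classification. Part (ii) below is what the proof of \cite[Lemma 2.2]{AGS} gives when the estimates are kept.

\begin{lemma}\label{simple}
Let $S$ be a simple group.
\begin{itemize}
\item[(i)] Both $S$ and its Schur multiplier can be generated by two elements. The group $\Out(S)$ is soluble of order $O(\rk(S))$.
\item[(ii)] Let $B\neq1$ be a group of coprime automorphisms of $S$. Then $|S:C_S(B)|\geq|S|^{1/6}$, and $S$ has a $B$-invariant elementary abelian subgroup $W$ with $\rk(S)=O(\dim[W,B])$.
\end{itemize}
\end{lemma}

\begin{proof}
For generation by two elements see \cite{AG}; the other facts we quote are in \cite{GLS3}. Only the estimates need comment. An alternating or sporadic group has at most four outer automorphisms and no nontrivial coprime ones.

So let $S$ be of Lie type, with untwisted Lie rank $\ell$ and field parameter $p^f$. Then $|\Out(S)|=O(f\ell)$. A Sylow $p$-subgroup $U$ satisfies $|S|\leq|U|^3$ and $|U|\leq p^{2f\ell^2}$. It contains an elementary abelian subgroup $W$, a product of root subgroups or of their centres, with $f\ell^2=O(\dim W)$ \cite[Section 3.3]{GLS3}. This proves (i). The Sylow subgroups for the other primes have rank $O(\ell)$ \cite[Section 4.10]{GLS3}, so $\rk(S)=O(f\ell^2)$ by Lemma \ref{sylow}.

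In (ii), $B$ is conjugate to a group of field automorphisms, say of order $e\geq3$. We can therefore take $U$ and $W$ to be $B$-invariant, with $|C_U(B)|=|U|^{1/e}$ and $|C_W(B)|=|W|^{1/e}$. Then $|S:C_S(B)|\geq|U:C_U(B)|\geq|U|^{1/2}$ and $\dim[W,B]\geq\frac12\dim W$.
\end{proof}

For a $p$-group $P$ let $D_j=D_j(P)=\prod_{ip^s\geq j}\gamma_i(P)^{p^s}$ be the terms of the Zassenhaus series. We have $[D_i,D_j]\leq D_{i+j}$ and $D_j^p\leq D_{pj}$, so
\begin{equation}\label{dyadic}
D_k/D_{2k}\ \text{ is elementary abelian for every } k\geq1 .
\end{equation}
Commutators and $p$th powers make $\gr P=\bigoplus_jD_j/D_{j+1}$ a restricted Lie algebra over $\F_p$, generated as such by $D_1/D_2=P/\Phi(P)$; see \cite[Chapters 11 and 12]{DDMS}. Let $L(P)$ be the ordinary Lie subalgebra generated by $D_1/D_2$. It is graded, and an epimorphism $P\to\bar P$ induces an epimorphism $L(P)\to L(\bar P)$.

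The following lemma is a quantitative relative of Lazard's criterion for a pro-$p$ group to be analytic \cite{La}. It may well be known.

\begin{lemma}\label{lazard}
For every $p$-group $P$ we have $\rk(P)\leq\dim L(P)$.
\end{lemma}

\begin{proof}
Write $L=L(P)$. Let $F_s$ be the span of the elements $u^{[p]^i}$ with $u\in L$ and $0\leq i\leq s$, and put $F_{-1}=0$. Since $\operatorname{ad}(u^{[p]})=(\operatorname{ad}u)^p$, the bracket of any two such elements lies in $L$. By Jacobson's formula, the $p$-map is then additive modulo $L$ on $\bigcup_sF_s$. Hence $\bigcup_sF_s$ is a restricted subalgebra, so it equals $\gr P$. Moreover, the $p$-map induces linear surjections $F_s/F_{s-1}\to F_{s+1}/F_s$ for $s\geq0$. Together they form an endomorphism $\tau$ of $\bigoplus_{s\geq0}F_s/F_{s-1}$ with cokernel $F_0=L$. Thus $\dim\ker\tau=\dim L$.

For $H\leq P$ put
$$H^*=\bigoplus_j(H\cap D_j)D_{j+1}/D_{j+1},\qquad \widetilde H=\bigoplus_s\big((H^*\cap F_s)+F_{s-1}\big)/F_{s-1}.$$
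Both spaces have dimension $\log_p|H|$. Let $K=\Phi(H)$. The subspace $K^*$ contains the brackets and $p$th powers of homogeneous elements of $H^*$. By Jacobson's formula it contains $u^{[p]}$ for all $u\in H^*$. Therefore $\tau(\widetilde H)\leq\widetilde K$, and
$$d(H)=\dim\widetilde H-\dim\widetilde K\leq\dim\widetilde H-\dim\tau(\widetilde H)\leq\dim\ker\tau=\dim L.$$
\end{proof}

\section{Theorems \ref{schur} and \ref{fixed}}

We begin with Lie algebras. Until the end of the proof of Proposition \ref{lie}, let $L=\bigoplus_{j\geq1}L_j$ be a graded Lie algebra over an infinite field, generated by the finite-dimensional space $L_1$. Brackets are left-normed, and a bracket of subsets denotes the linear span of the corresponding brackets of elements. Thus $L_{j+1}=[L_j,L_1]$. Put
$$\rho_j=\max_{x\in L_1}\dim[L_j,x].$$

Let $T\subseteq L_1$ and $x_1,\dots,x_m\in T$, and let $u\in L_i$, $w\in L_k$. Applying the identity $[u,[v,x]]=[[u,v],x]-[[u,x],v]$ a total of $m$ times gives
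\begin{equation}\label{shift}
[u,[w,x_1,\dots,x_m]]\equiv(-1)^m[[u,x_m,\dots,x_1],w]
\end{equation}
modulo $[L_{i+k+m-1},T]$. To exploit this we need small sets $T$ that account for a given quotient of $L_j$. The idea of reaching a layer from few generators recalls Sims's enumeration of $p$-groups \cite{Si}. We also use a classical observation of Flanders \cite{Fl}.

\begin{lemma}\label{flanders}
Let $\mathcal M$ be a linear space of linear maps between two finite-dimensional spaces over an infinite field, and let $f\in\mathcal M$ have maximal rank. Then $g(\ker f)\leq\operatorname{im}f$ for all $g\in\mathcal M$.
\end{lemma}

\begin{proof}
Let $f(u_1),\dots,f(u_e)$ be a basis of $\operatorname{im}f$. Suppose that $f(u)=0$ and $g(u)\notin\operatorname{im}f$. For all but finitely many scalars $\lambda$, the vectors $(f+\lambda g)(u_i)$ together with $g(u)$ are linearly independent. Since $(f+\lambda g)(u)=\lambda g(u)$, some $f+\lambda g$ has rank greater than $e$, a contradiction.
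\end{proof}

\begin{lemma}\label{one}
Let $j\geq2$ and let $W$ be a subspace of $L_j$ of codimension at most $b$. There is a set $T\subseteq L_1$ with $|T|\leq2\sqrt{jb}$ and $L_j=W+[L_{j-1},T]$.
\end{lemma}

\begin{proof}
We may assume that $b>0$. Put $\delta=\sqrt{b/j}$. Starting from $T_0=\varnothing$, adjoin elements of $L_1$ to $T_0$ one at a time, as long as some element raises the dimension of $W_0=W+[L_{j-1},T_0]$ by more than $\delta$. At the end $|T_0|\leq b/\delta=\sqrt{jb}$, and each of the maps
$$L_{j-1}\to L_j/W_0,\qquad u\mapsto[u,x]+W_0\qquad(x\in L_1)$$
has rank at most $\delta$. If all these maps are zero, then $W_0=L_j$ and we take $T=T_0$.

Otherwise choose $x$ for which the map has maximal rank $e$, so $1\leq e\leq\delta$, and let $K$ be its kernel. By Lemma \ref{flanders}, $[K,L_1]\leq W_0+[L_{j-1},x]$. The space $L_{j-1}$ is spanned modulo $K$ by $e$ elements $v_1,\dots,v_e$, each a left-normed bracket of $j-1$ elements of $L_1$. Let $T$ consist of $T_0$, $x$ and all entries of these brackets. By \eqref{shift}, $[L_1,v_i]\leq[L_{j-1},T]$ for each $i$. Hence
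$$L_j=[K,L_1]+\sum_i[v_i,L_1]\leq W+[L_{j-1},T].$$
Finally, $|T|\leq|T_0|+1+e(j-1)\leq|T_0|+\delta j\leq2\sqrt{jb}$.
\end{proof}

\begin{lemma}\label{many}
Let $0\leq m<j$ and let $W$ be a subspace of $L_j$ of codimension at most $b$. There is a set $T\subseteq L_1$ with $|T|\leq2m\sqrt{jb}$ and
$$L_j=W+[L_{j-m},\underbrace{T,\dots,T}_m].$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m\geq1$ let $\{x_1,\dots,x_s\}$ be the set given by Lemma \ref{one}. Put $W_0=W$ and $W_i=W_{i-1}+[L_{j-1},x_i]$, so that $W_s=L_j$. Let $W'$ be the intersection of the kernels of the surjections
$$L_{j-1}\to W_i/W_{i-1},\qquad u\mapsto[u,x_i]+W_{i-1}\qquad(1\leq i\leq s).$$
The codimension of $W'$ in $L_{j-1}$ is at most $\sum_i\dim W_i/W_{i-1}\leq b$. By induction there is a set $T'$ with $|T'|\leq2(m-1)\sqrt{jb}$ such that $L_{j-1}=W'+Y$, where $Y=[L_{j-m},T',\dots,T']$ with $m-1$ copies of $T'$. Then $W_i=W_{i-1}+[Y,x_i]$ for every $i$, so $T=T'\cup\{x_1,\dots,x_s\}$ is as required.
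\end{proof}

\begin{lemma}\label{layer}
If $1\leq m<j$, then $\dim L_{j+1}\leq\rho_j\big(1+2m\sqrt{j\rho_j}+\rho_m\big)$.
\end{lemma}

\begin{proof}
Choose $x\in L_1$ with $\dim[L_j,x]=\rho_j$, and let $W$ be the centralizer of $x$ in $L_j$. It has codimension $\rho_j$, and $[W,L_1]\leq[L_j,x]$ by Lemma \ref{flanders}. Take $T$ as in Lemma \ref{many}, with $b=\rho_j$. Then $L_j$ is spanned modulo $W$ by $\rho_j$ elements of the form $v=[w,x_1,\dots,x_m]$, where $w\in L_{j-m}$ and $x_1,\dots,x_m\in T$. For each of them \eqref{shift} gives
$$[L_1,v]\leq[L_j,T]+[[L_m,x_1],w],$$
and the last summand has dimension at most $\rho_m$. Since $\dim[L_j,T]\leq|T|\rho_j$, we obtain $\dim L_{j+1}\leq\rho_j+|T|\rho_j+\rho_j\rho_m$.
\end{proof}

\begin{proposition}\label{lie}
Let $n$ be a positive integer such that $\dim L_1\leq n$ and
$$\rho_k+\rho_{k+1}+\dots+\rho_{2k-1}\leq n\qquad\text{for all }k\geq1.$$
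Then $\dim L\leq93n^2$.
\end{proposition}

\begin{proof}
Taking $k=n+1$, we see that $\rho_j=0$ for some $j\leq2n+1$. Hence $L_{j+1}=0$ for all $j>2n$.

Let $k\leq2n$ be one of the numbers $1,2,4,\dots$, and put $\theta=\min\{k/2,\,(n/k)^{1/4}\}$. We claim that
\begin{equation}\label{block}
\dim L_{j+1}\leq8n\rho_j/\theta\qquad\text{for }k\leq j<2k .
\end{equation}
If $\theta<1$, this follows from the obvious bound $\dim L_{j+1}\leq n\rho_j$. Let $\theta\geq1$ and $h=\lfloor\theta\rfloor$. By hypothesis there is $m$ with $h\leq m<2h$ and $\rho_m\leq n/h\leq2n/\theta$. We have $m<k\leq j$. Also $\sqrt{kn}\leq n/\theta^2$, so
$$1+2m\sqrt{j\rho_j}\leq4h\sqrt{2kn}\leq6\theta\sqrt{kn}\leq6n/\theta .$$
Now Lemma \ref{layer} gives \eqref{block}.

Summing \eqref{block} over $k\leq j<2k$ gives at most $8n^2/\theta$. Summing over $k$, we get
$$\dim L\leq n+8n^2\sum_k\Big(\frac2k+\Big(\frac kn\Big)^{1/4}\Big)\leq n+8n^2\Big(4+\frac{2^{1/4}}{1-2^{-1/4}}\Big).$$
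The last fraction is less than $7.5$, so $\dim L\leq93n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur}]
Write $Z=Z(G)$. We may assume that $r\geq1$. Let $P$ be a Sylow $p$-subgroup of $G$, and choose an $r$-generator subgroup $H$ with $P=H(P\cap Z)$. Let $D_j=D_j(H)$ and $L=L(H)\otimes\overline{\F}_p$. Then $\dim L_1\leq r$.

The image of $Z\cap D_j$ in $D_j/D_{j+1}$ is central in $\gr H$, so $\rho_j\leq\dim D_jZ/D_{j+1}Z$. By \eqref{dyadic},
$$\rho_k+\dots+\rho_{2k-1}\leq\dim D_kZ/D_{2k}Z\leq r .$$
Proposition \ref{lie} and Lemma \ref{lazard} give $\rk(H)\leq93r^2$. By transfer, $P\cap G'\cap Z\leq P'=H'$. Hence $\rk(P\cap G')\leq93r^2+r$, and Lemma \ref{sylow} yields $\rk(G')\leq93r^2+r+1\leq100r^2$. The statement on the multiplier follows by applying this to a Schur cover.
\end{proof}

For Theorem \ref{fixed} we use the following result of Liebeck and Shalev \cite[Theorem 1.1]{LS}. There is an absolute constant $c_0$ such that, if $Y$ is a normal subset of a simple group $S$ with $|Y|>1$, then $Y^k=S$ whenever $k\geq c_0\log|S|/\log|Y|$.

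\begin{proof}[Proof of Theorem \ref{fixed}]
Over the algebraic closure, $V$ becomes a direct sum of nontrivial irreducible modules. So we assume that the field is algebraically closed. We replace $G$, $A$ and $\Gamma$ by their images in $\mathrm{GL}(V)$. If $G=1$, then $C_V(A)=0$, so let $G\neq1$.

Suppose that $V$ is a direct sum of $s>1$ subspaces permuted transitively by $\Gamma$. By Lemma \ref{closure}(iii), $A$ has at most $3s/4$ orbits on them. Hence $\dim C_V(A)\leq\frac34\dim V$.

We may now assume that $V$ is primitive. Then each normal subgroup of $\Gamma$ acts homogeneously, and each abelian normal subgroup consists of scalars. It is enough to find $O(1)$ conjugates of $A$ with no common nonzero fixed vector. The group $A$ does not centralize the generalized Fitting subgroup $F^*(G)$. Otherwise $F^*(G)$ would be central in $\Gamma$, which would force $G=F^*(G)$ and $G=[G,A]=1$.

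Assume first that $A$ acts nontrivially on $O_q(G)$ for some prime $q$. Let $E\leq O_q(G)$ be minimal among the normal subgroups of $\Gamma$ not centralized by $A$. Then $E'$ is central in $\Gamma$, so both $E'$ and $Z(E)$ consist of scalars. The nontrivial normal subgroup $K=[E,A]$ of $E$ meets $Z(E)$ nontrivially, so $C_K(A)\neq1$. By Lemma \ref{coprime}(i), $K$ is nonabelian. Thus two elements of $I_E(A)$ have a nontrivial scalar as their commutator. This scalar lies in a subgroup generated by three conjugates of $A$, and we are done.

It remains to treat the case where some $a\in A$ does not centralize a component $S$ of $G$. The layer $E(G)$ acts homogeneously on $V$ and normalizes $S$, so $C_V(S)=0$. We show that $S$ lies in a subgroup generated by $O(1)$ conjugates of $a$. Note that any elements of $S$ generating $S/Z(S)$ generate $S$.

If $S^a\neq S$, we borrow a computation from the semisimple case of \cite{AGS}. Let $S=\langle u,v\rangle$, and put
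$$y_1=[u,a],\qquad y_2=[v,a],\qquad y_3=[(uv)^{-1},a].$$
Since $S$ and $S^a$ commute, $y_1y_2y_3=[u,v]\in S\setminus Z(S)$. The group $H=\langle y_1,y_2,y_3\rangle$ normalizes $S$ and induces all its inner automorphisms. Hence $H\cap S$ is a noncentral normal subgroup of $S$, so $S\leq H$. Four conjugates of $a$ suffice.

If $S^a=S$, then $a$ acts nontrivially on $\bar S=S/Z(S)$, because $S$ is perfect. Let $Y$ be the union of the $S$-conjugates of $I_S(a)$. By Lemma \ref{simple}(ii), its image $\bar Y$ has at least $|\bar S|^{1/6}$ elements. So $\bar Y^k=\bar S$ for $k=\lceil6c_0\rceil$, and $S$ is generated by two elements of $Y^k$. Each element of $Y$ is a product of a conjugate of $a^{-1}$ and a conjugate of $a$. Hence $4k$ conjugates of $a$ suffice.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a coprime action of $A$ on $G$, let $r_A(G)$ be the maximum of $\dim[V,A]$ over all elementary abelian sections $V=H/K$ of $G$ with $H$ and $K$ both $A$-invariant. This number does not increase on passing to $A$-invariant sections.

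\begin{lemma}\label{local}
If $[P,A]$ can be generated by $r$ elements for every $A$-invariant subgroup $P$ of prime power order, then $r_A(G)\leq r$. In particular, $r_A(G)\leq r$ under the hypotheses of Theorem \ref{main}.
\end{lemma}

\begin{proof}
If $V=H/K$ is a $p$-group and $P$ is an $A$-invariant Sylow $p$-subgroup of $H$, then $[P,A]$ maps onto $[V,A]$. For the second statement, note that $[P,A]=\langle I_P(X)\rangle$ is soluble.
\end{proof}

Throughout this section, apart from the examples, $A$ acts coprimely on $G=[G,A]$, and $r$ is a positive integer with $r_A(G)\leq r$. The constant $c$ is that of Theorem \ref{fixed}.

\subsection{The case of nilpotent groups}

Let $M$ be an $A$-invariant $p$-subgroup of $G$, and put $b_j=\dim[L(M)_j,A]$. By Maschke's theorem, $\dim[V,A]$ is additive on exact sequences of $\F_pA$-modules. So \eqref{dyadic} gives
\begin{equation}\label{bj}
b_k+b_{k+1}+\dots+b_{2k-1}\leq\dim[D_k(M)/D_{2k}(M),A]\leq r
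\end{equation}
for all $k\geq1$.

\begin{proposition}\label{nilpotent}
If $G$ is nilpotent, then $\rk(G)\leq372r^2$.
\end{proposition}

\begin{proof}
We may assume that $G$ is a $p$-group. Take $M=G$ above, and let $L=L(G)\otimes\overline{\F}_p$. Since $G=[G,A]$, the space $L_1$ is spanned by the elements $y^a-y$ with $y\in L_1$ and $a\in A$. In particular, $\dim L_1=b_1\leq r$.

If $u\in C_{L_j}(A)$, then $[u,y^a-y]=[u,y]^a-[u,y]$. Hence bracketing with any $x\in L_1$ sends $C_{L_j}(A)$, which has codimension $b_j$, into $[L_{j+1},A]$, which has dimension $b_{j+1}$. Thus $\rho_j\leq b_j+b_{j+1}$. By \eqref{bj}, Proposition \ref{lie} applies with $n=2r$, and Lemma \ref{lazard} finishes the proof.
\end{proof}

We now give the two examples announced in the introduction.

\begin{example}\label{ex1}
Let $p$ be an odd prime, let $F$ be a free group of rank $r$, and put $N=F/\gamma_3(F)(F')^pF^{p^2}$. The subgroup $N^pN'$ is elementary abelian of rank $r(r+1)/2$. Let $\al$ be the automorphism of $N$ inverting the free generators. It has order $2$, inverts $N/N'$ and centralizes $N'$, and $N=[N,\al]$.

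Let $K$ be any subgroup generated by elements inverted by $\al$, for instance by a subset of $I_N(\al)$. Then $\al$ inverts $K/\Phi(K)$, so $K\cap N'\leq\Phi(K)$. Hence $d(K)=d(KN'/N')\leq r$. Thus the hypotheses of Theorem \ref{main} hold, and $\rk([N,\al])\geq r(r+1)/2$.
\end{example}

\begin{example}\label{ex2}
With $N$ and $\al$ as above, let $G$ be the wreath product of $N\langle\al\rangle$ with a cyclic group of order $r$. Write its base group as $\prod_{j=1}^rN_j\langle\al_j\rangle$, and let $\beta$ be conjugation by $\al_1$. The normal subgroup $[G,\beta]$ contains $N_1$, hence every $N_j$. So its rank is at least $r^2(r+1)/2$. We show that nevertheless $d(H)\leq4r$ whenever $H$ is generated by a subset of $I_G(\beta)$.

The given generators of $H$ have the form $y\al_1$ with $y$ conjugate to $\al_1$, so $\al_1$ inverts them. Hence $H$ has index at most $2$ in $H^+=\langle H,\al_1\rangle$. Moreover, $H^+$ is a direct product of subgroups $H_j\leq N_j\langle\al_j\rangle$, each generated by conjugates of $\al_j$. For every nontrivial $H_j$ fix one of these conjugates, say $y_j$. Then $H_j=K_j\langle y_j\rangle$, where $K_j\leq N_j$ is generated by elements inverted by $y_j$. By Example \ref{ex1} and the Burnside basis theorem, $r$ such elements $k_{j1},\dots,k_{jr}$ suffice. Put $k_i=\prod_jk_{ji}$. Since $[k_i,y_j]=k_{ji}^{-2}$, the $k_i$ and the $y_j$ generate $H^+$. Thus $d(H^+)\leq2r$ and $d(H)\leq4r$.
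\end{example}

\subsection{The case of soluble groups}

Let $w(G)$ be the sum of the ranks of the nonabelian composition factors of $G$, counted with multiplicity. We shall prove that $\rk(G)=O(r^2+w(G))$. This settles the soluble case. Solubility is not assumed below, since the same estimate is needed in general.

Fix a prime $p$ not dividing $|A|$ and an $A$-invariant Sylow $p$-subgroup $P$ of $G$. Put $Q=[P,A]$, a normal subgroup of $P$. Proposition \ref{nilpotent} bounds the rank of $Q$, so our task is to control $P/Q$.

We use the theorem of Aschbacher and Guralnick \cite[Theorem A]{AG} that $|H^1(H,V)|<|V|$ whenever $V$ is a faithful irreducible $\F_pH$-module.

\begin{lemma}\label{coinv}
Let $W$ be a finite $\F_p\Gamma$-module with $W=[W,\Gamma]$. Then
$$\dim W/[W,QA]\leq2c\dim[W,A].$$
\end{lemma}

\begin{proof}
We prove the dual statement: if $C_U(\Gamma)=0$, then $\dim C_U(QA)\leq2c\dim[U,A]$. Let $U\neq0$, and let $V$ be an irreducible submodule. It is nontrivial, so $[V,A]\neq0$. Define $U_1$ by $U_1/V=C_{U/V}(\Gamma)$. By Lemma \ref{closure}(ii), $\Gamma$ has no nonzero fixed vector on $U/U_1$, and by induction the statement holds for $U/U_1$. In view of Theorem \ref{fixed}, it is enough to show that $\dim C_{U_1}(QA)\leq2\dim V$.

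Let $K=C_\Gamma(V)$ and $u\in C_{U_1}(QA)$. The map $\varphi(k)=u^k-u$ is a $\Gamma$-equivariant homomorphism from $K$ to $V$. Suppose that $\varphi\neq0$. Then $\varphi$ is onto, and so is its restriction to the Sylow $p$-subgroup $P\cap K$ of $K$. Hence $\varphi([P\cap K,A])=[V,A]\neq0$. This is impossible, because $[P\cap K,A]\leq Q$ fixes $u$.

Therefore $C_{U_1}(QA)$ lies in the $\Gamma/K$-module $U_2=C_{U_1}(K)$. This module has no nonzero fixed vectors and $U_2/V$ is trivial, so $U_2/V$ embeds in $H^1(\Gamma/K,V)$. It follows that $\dim U_2\leq2\dim V$.
\end{proof}

\begin{lemma}\label{normal}
Let $M$ be a normal $p$-subgroup of $\Gamma$ with $M=[M,\Gamma]$. Then
$$\rk(MQ/Q)\leq2c\,\min\{\log_p|M:C_M(A)|,\ 2r^2\}.$$
\end{lemma}

\begin{proof}
Put $\bar M=M/(M\cap Q)$. Since $M\leq P$, we have $[M,QA]\leq M\cap Q$, so $QA$ acts trivially on $\bar M$. Let $L=L(M)$, and let $\pi\colon L\to L(\bar M)$ be the natural epimorphism. It is $QA$-equivariant, so its kernel contains $[L_j,QA]$ for every $j$.

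Let $W_j=[L_j,\Gamma]$. We claim that $\pi(L_j)=\pi(W_j)$. For $j=1$ this holds because $L_1=W_1$. Write $B=[L_1,A]$. By Lemma \ref{closure}(i), $L_1=W_1=\sum_{g\in\Gamma}B^g$. Therefore
$$L_{j+1}=\sum_{g\in\Gamma}[L_j,B]^g\leq[L_j,B]+W_{j+1}.$$
The ideal $\ker\pi$ contains $B$, hence also $[L_j,B]$, and the claim follows.

By Lemma \ref{closure}(ii), $W_j=[W_j,\Gamma]$. Lemma \ref{coinv} now gives $\dim\pi(L_j)\leq2cb_j$, where $b_j=\dim[L_j,A]$. By \eqref{bj} with $k=r+1$, we have $b_j=0$ for some $j\leq2r+1$. As $L(\bar M)$ is generated in degree one, $\pi(L_j)=0$ for all $j>2r$. Lemma \ref{lazard} yields
$$\rk(\bar M)\leq2c(b_1+\dots+b_{2r}).$$
The sum in parentheses is at most $2r^2$. By Lemma \ref{coprime}(ii), it is also at most $\log_p|M:C_M(A)|$.
\end{proof}

Take a chief series of $\Gamma$ through $G$, and let $u(G)$ be the sum of $\dim[V,A]$ over those factors $V$ that are $p$-groups. This does not depend on the series, and it is at most the number of composition factors of $G$ of order $p$.

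\begin{lemma}\label{top}
We have $\rk(P/Q)\leq2c\,u(G)+2w(G)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Let $G\neq1$. At least one of the subgroups
$$O_{p'}(G),\qquad E(G),\qquad[O_p(G),\Gamma]$$
is nontrivial. Otherwise $F^*(G)=O_p(G)$ would be central in $\Gamma$, forcing $G=F^*(G)$ and $G=[G,A]=1$. Let $K$ be a nontrivial one, and put $P_0=P\cap K$. By induction, $\rk(P/P_0Q)\leq2c\,u(G/K)+2w(G/K)$. It remains to estimate the rank of $P_0Q/Q$.

If $K=O_{p'}(G)$, this group is trivial. If $K=E(G)$, then $K$ is a central product of quasisimple groups whose centres have rank at most $2$. Hence $\rk(P_0)\leq2w(K)=2(w(G)-w(G/K))$. If $K=[O_p(G),\Gamma]$, then $K=[K,\Gamma]$, and Lemma \ref{normal} gives
$$\rk(KQ/Q)\leq2c\log_p|K:C_K(A)|=2c\,(u(G)-u(G/K)).$$
In each case the result follows.
\end{proof}

\begin{proposition}\label{estimate}
We have $\rk(G)=O(r^2+w(G))$.
\end{proposition}

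\begin{proof}
By Lemma \ref{sylow} it suffices to bound $\rk(P)$, so we may assume that $O_{p'}(G)=1$. Put $N=O_p(G)$, $M=[N,\Gamma]$ and $E=E(G)$. Then $F^*(G)=NE$ and $M=[M,\Gamma]$. Apply Proposition \ref{nilpotent} to $Q$, Lemma \ref{normal} to $M$, and Lemma \ref{top} to $G/M$. This gives
$$\rk(P)\leq372r^2+4cr^2+2c\,u(G/M)+2w(G).$$
Since $A$ centralizes $N/M$, we have $u(G/M)=u(G/N)$. So it is enough to show that $G/N$ has $O(r^2+w(G))$ composition factors of order $p$.

Let $V_1,\dots,V_s$ be the nontrivial factors in a composition series of the $\Gamma$-module $N/\Phi(N)$, and let $H=\bigcap_iC_G(V_i)$, with $H=G$ if $s=0$. By Theorem \ref{fixed},
$$\sum_i\dim V_i\leq c\dim[N/\Phi(N),A]\leq cr .$$
As $G/H$ embeds in $\prod_i\mathrm{GL}(V_i)$, the $p$-part of $|G:H|$ is at most $p^{c^2r^2}$.

Clearly $NE\leq H$. A $p'$-element of $C_H(E)$ centralizes $N/\Phi(N)$, hence $N$, hence $F^*(G)$, and so is trivial. Thus $C_H(E)=N$. Write $E/Z(E)=S_1\times\dots\times S_t$ with the $S_i$ simple. Since $E$ is perfect, $H/N$ acts faithfully on this product, and $H/NE$ embeds in its outer automorphism group. Therefore $|H:NE|$ divides $t!\prod_i|\Out(S_i)|$. By Lemma \ref{simple}(i), the exponent of $p$ in this number is $O(w(G))$. Finally, $NE/N\cong E/Z(E)$ has no abelian composition factors.
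\end{proof}

By Lemma \ref{local}, a hypothesis on invariant subgroups of prime power order is thus enough in the soluble case.

\begin{corollary}
Let $A$ act coprimely on a soluble group $H$. Suppose that $[R,A]$ can be generated by $r$ elements for every $A$-invariant subgroup $R\leq H$ of prime power order. Then $\rk([H,A])=O(r^2)$.
\end{corollary}

\subsection{The general case}

It remains to bound $w(G)$. We estimate the ranks of the nonabelian composition factors first, and then their number.

\begin{lemma}\label{factor}
Every nonabelian composition factor of $G$ has rank $O(r)$.
\end{lemma}

\begin{proof}
Consider a nonabelian chief factor of $\Gamma$ within $G$. It is a direct product of isomorphic simple groups. By Lemma \ref{closure}(i), one of them, say $S$, is not centralized by $A$. Let $B=N_A(S)$, and let $W$ be a $B$-invariant elementary abelian section of $S$. The product $V$ of the $A$-conjugates of $W$ is an $A$-invariant section, and as an $A$-module it is induced from $W$. Hence
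$$r\geq\dim[V,A]=|A:B|\dim W-\dim C_W(B).$$

In particular $\dim[W,B]\leq r$. If $B$ acts nontrivially on $S$, the result follows from Lemma \ref{simple}(ii). If $B$ centralizes $S$, then $|A:B|\geq2$ and every section of $S$ is $B$-invariant. So all elementary abelian sections of $S$ have dimension at most $r$, and $\rk(S)\leq r+1$ by Lemma \ref{sylow}.
\end{proof}

The next lemma is the only step that needs more than $r_A(G)\leq r$. As in \cite{AGS}, it relies on commutators of even order. By \cite[Theorem 1.2]{AGS}, if $\al$ is a coprime automorphism of a group $H$ and all elements of $I_H(\al)$ have odd order, then $[H,\al]$ has odd order.

\begin{lemma}\label{number}
Under the hypotheses of Theorem \ref{main}, the group $G=[G,A]$ has at most $8r$ nonabelian composition factors.
\end{lemma}

\begin{proof}
The hypotheses pass to the quotient by the soluble radical, so we assume that this radical is trivial. Let $T=S_1\times\dots\times S_t$ be the socle of $G$, with the $S_i$ simple. Let $t_1$ be the number of factors not normalized by $A$, and $t_2$ the number of factors normal in $\Gamma$. Applying Lemma \ref{closure}(iii) to each $\Gamma$-orbit of length greater than one, we get $t\leq2t_1+t_2$.

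Let $V$ be the Frattini quotient of an $A$-invariant Sylow $2$-subgroup of $T$. It is a direct sum of $t$ nonzero subspaces, which $A$ permutes as it permutes the $S_i$. An $A$-orbit of length $k\geq2$ contributes at least $k-1\geq k/2$ to $\dim[V,A]$. Hence $t_1\leq2r$.

If $S_i$ is normal in $\Gamma$, then by Lemma \ref{closure}(i) some $x_i\in X$ acts nontrivially on it, so $[S_i,x_i]=S_i$. By the theorem just quoted, $I_{S_i}(x_i)$ contains an element of even order. Choose one such element for each of these $t_2$ factors. They generate an abelian group that needs $t_2$ generators, so $t_2\leq r$. Thus $t\leq5r$.

Let $K$ be the kernel of the action of $G$ on $\{S_1,\dots,S_t\}$. By Lemma \ref{simple}(i), $K/T$ is soluble. The $2$-part of $|G:K|$ divides that of $t!$, so it is at most $2^t$. Every simple group has order divisible by $4$, so $G/K$ has at most $t/2$ nonabelian composition factors. The total for $G$ is at most $3t/2\leq8r$.
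\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=0$, then $[G,A]=1$, so let $r\geq1$. The hypotheses are inherited by $[G,A]$, and by Lemma \ref{coprime}(i) we may assume that $G=[G,A]$. Lemma \ref{local} gives $r_A(G)\leq r$. Lemmas \ref{factor} and \ref{number} show that $w(G)=O(r^2)$. Proposition \ref{estimate} now yields $\rk(G)=O(r^2)$.
\end{proof}

\end{document}
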